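\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,latexsym}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\pf}{\noindent{\it Proof:\quad}}
\newcommand{\dne}{\hfill $\Box$\vspace{0.3cm}}
\newcommand{\rem}{\noindent{\sc Remark:}\quad}
\newcommand{\Sym}{{\rm Sym}}
\newcommand{\Sn}{{\rm Sym}_{n}}
\newcommand{\gG}{\Gamma}
\allowdisplaybreaks

\begin{document}

\title{Exact Reconstruction Numbers \\ for the Transposition Cayley Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that a permutation of $n$ letters is known only through distorted copies, each differing from it by at most $r$ transpositions. The number of distinct copies needed to identify it is one more than the largest intersection of two balls of radius $r$ in the transposition Cayley graph. Levenshtein and Siemons found this number when $n$ is sufficiently large in terms of $r$. We prove that their formula holds for all $n\geq 3$ and all $r\geq 1$. In particular this settles a conjecture of Konstantinova, Levenshtein and Siemons.

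\medskip
We also solve the problem for permutation codes. For all $n$, $r$ and $\delta$ we determine the largest intersection of two balls of radius $r$ whose centres are at distance at least $\delta$, or exactly $\delta$, together with all extremal pairs. Outside the degenerate cases the two centres must differ by a single cycle. Finally, for the problem without a code we give a reconstruction algorithm whose running time is linear in the number of copies.
\end{abstract}

\section{Introduction: Recovering a Permutation \\ from Distorted Copies}

In Levenshtein's reconstruction problem~\cite{lev} an unknown vertex $x$ of a graph $\gG$ has to be identified from several distinct vertices of the ball $B_r(x)$ of radius $r$ around it. Let $d(x,y)$ be the path distance in $\gG$ and put
$$N_s(\gG,r)=\max_{d(x,y)=s}|B_r(x)\cap B_r(y)|,\qquad
N_{\geq\delta}(\gG,r)=\max_{s\geq \delta}N_s(\gG,r).$$
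If $x$ is known to belong to a code of minimum distance at least $\delta$ then any $N_{\geq\delta}(\gG,r)+1$ vertices of $B_r(x)$ determine $x$, and no smaller number works for all such codes. When nothing is known about $x$ the relevant number is $N(\gG,r):=N_{\geq 1}(\gG,r)$. These numbers have been studied for Hamming and Johnson graphs in~\cite{lev} and for Grassmann graphs in~\cite{yslb}. For permutations under the Hamming metric see~\cite{abd,wk}.

Our subject is the {\it transposition Cayley graph} $\Sn(T)$. Its vertices are the permutations of $\{1,\dots,n\}$, with $x$ joined to $y$ when $x^{-1}y$ is a transposition. Let $c(n,m)$ be the number of permutations with $m$ cycles, and let $c_{3^1}(n,m)$ count those among them which have $1$, $2$ and $3$ in the same cycle. The main theorem of Levenshtein and Siemons~\cite[Theorem~9]{ls} says that
\begin{equation}\label{main}
N(\Sn(T),r)=\sum_{i=0}^{r-1}c(n,n-i)+c_{3^1}(n,n-r)+c_{3^1}(n,n-r-1)
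\end{equation}
when $r$ is fixed and $n$ is sufficiently large. The right hand side is the size of $B_r(x)\cap B_r(y)$ when $x^{-1}y$ is a $3$-cycle. Their proof compares degrees of polynomials in $n$, and a threshold for $n$ is given only for $r\leq 3$. They suggest that $n>3r$ may suffice, while Konstantinova, Levenshtein and Siemons~\cite[Conjecture~1]{kls} conjectured that $3$-cycles are extremal whenever $n\geq 2r+1$. Phongpattanacharoen and Siemons~\cite{ps} later showed that for each fixed $g$ the numbers $|B_r(e)\cap B_r(g)|$ obey the Stirling recursion once $n$ exceeds the number of letters moved by $g$. The initial values of this recursion depend on $g$, so it does not by itself locate the maximum. We know of no further progress on the range of validity of~(\ref{main}).

\medskip
In this paper we determine all the numbers defined above for $\Sn(T)$, without restrictions on the parameters. Theorem~\ref{thcycle} shows that $N_s(\Sn(T),r)$ is attained when $x^{-1}y$ is a cycle of length $s+1$, and that the same holds for two balls of different radii. Theorem~\ref{thvalue} gives its value. The main result is Theorem~\ref{thcode}: for all $r\geq 0$ and $1\leq\delta\leq n-1$ we have
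\begin{equation}\label{maincode}
N_{\geq\delta}(\Sn(T),r)=N_s(\Sn(T),r)\quad\mbox{where}\quad s=\min\{2\lceil \delta/2\rceil,\,n-1\}.
\end{equation}
Moreover, the $(s+1)$-cycles are the only extremal choices for $x^{-1}y$ unless this number is $0$ or $n!$. The case $\delta=1$ is Theorem~\ref{thall}, which states that (\ref{main}) holds {\it for all $n\geq 3$ and all $r\geq 1$}. In Theorem~\ref{thalg} we recover an unknown permutation from $N(\Sn(T),r)+1$ copies with $O(n^2)$ operations per copy.

The proofs use a polynomial in two variables $u,v$ which records the distances of each vertex from two centres. It satisfies a recursion known from the enumeration of bicoloured maps, see Kazarian and Zograf~\cite{kz}, which we derive directly in Section~2. The new step is taken in Section~3. We exhibit two families of differences of these polynomials which together are closed under the recursion, with only positive signs. It follows that each such difference is $(1-u^2)(1-v^2)$ times a polynomial with non-negative coefficients. All inequalities of Section~4 come from this fact.

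\section{Two-point Poincar\'e polynomials}

Permutations are composed by the rule $(xy)(j)=x(y(j))$, the identity is $e$, and the symbol $(j,j)$ also stands for $e$. Fixed points count as cycles. We identify $\Sym_{n-1}$ with the stabilizer of $n$ in $\Sn$.

Multiplying a permutation $g$ by a transposition $(j,p)$ joins two cycles of $g$ if $j$ and $p$ lie in different cycles. If they lie in the same cycle, of length $\ell$, and $j=g^i(p)$ with $0<i<\ell$, then this cycle splits into cycles of lengths $i$ and $\ell-i$. Hence the {\it rank} $|g|:=d(e,g)$ equals $n$ minus the number of cycles of $g$, and $d(x,y)=|x^{-1}y|=|yx^{-1}|$. The distance is invariant under left and right multiplication, so in studying two balls we may take one centre to be $e$.

Every $x\in\Sn$ has a unique expression
\begin{equation}\label{coset}
x=x'\cdot(i,n)\quad\mbox{with $x'\in\Sym_{n-1}$ and $1\leq i\leq n$.}
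\end{equation}
Here $i=x^{-1}(n)$, and $x'$ arises by erasing $n$ from the cycle notation of $x$. We have $|x|=|x'|+1$ if $i\neq n$ and $|x|=|x'|$ if $i=n$. This gives the familiar Poincar\'e polynomial
\begin{equation}\label{poin}
\sum_{i\geq 0}c(n,n-i)\,t^i=\prod_{j=1}^{n-1}(1+jt).
\end{equation}
For $g\in\Sn$ we define the {\it two-point Poincar\'e polynomial}
\begin{equation}\label{defpi}
\Pi_g(u,v)=\sum_{z\in\Sn}u^{d(e,z)}v^{d(z,g)}=\sum_{x^{-1}y=g}u^{|x|}v^{|y|}.
\end{equation}
The two sums correspond under $x=z^{-1}$, $y=z^{-1}g$. Throughout we write
$$w=uv\qquad\mbox{and}\qquad \Delta=(1-u^2)(1-v^2).$$
For a power series $F$ in $u,v$ let $F_{p,q}$ be the coefficient of $u^pv^q$, taken to be $0$ if $p$ or $q$ is negative. Put
\begin{equation}\label{defsigma}
\sigma_{p,q}(F)=\sum_{i\leq p,\;j\leq q}F_{i,j}=\left(\frac{(1+u)(1+v)F}{\Delta}\right)_{p,q}.
\end{equation}
In particular,
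\begin{equation}\label{four}
\sigma_{p,q}(\Delta H)=H_{p,q}+H_{p-1,q}+H_{p,q-1}+H_{p-1,q-1}.
\end{equation}

\begin{lemma}\label{lembasic}
Let $g\in\Sn$ have rank $s$.

(i) The polynomial $\Pi_g$ depends only on the cycle type of $g$.

(ii) All monomials of $\Pi_g$ have total degree in $\{s,s+2,s+4,\dots\}$, and every monomial of total degree $s$ occurs.

(iii) For all $p,q\geq 0$ we have $|B_p(e)\cap B_q(g)|=\sigma_{p,q}(\Pi_g)$.
\end{lemma}

\pf Conjugation is an isometry fixing $e$, which gives (i). The first claim in (ii) follows from the triangle inequality and the fact that the graph is bipartite. For the second let $z$ run along a shortest path from $e$ to $g$. Part (iii) restates the definitions. \dne

We write $[\ell_1,\ell_2,\dots]$ for $\Pi_g$ when $g$ has cycles of lengths $\ell_1,\ell_2,\dots$, listed in any order. The letter $\nu$ always denotes a possibly empty list of cycle lengths, and $1^m$ is a list of $m$ ones. A sum over $k\in\nu$ has one term for each entry of $\nu$, and $\nu-k$ is the list with that entry removed. We have $[\emptyset]=[1]=1$.

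\begin{lemma}\label{lemdel}
If the entries of $\nu$ have sum $m$ then
\begin{equation}\label{rec1}
[1,\nu]=(1+mw)\,[\nu],
\end{equation}
and for $\ell\geq 2$ we have
\begin{equation}\label{rec2}
[\ell,\nu]=(u+v)[\ell-1,\nu]+w\sum_{i=1}^{\ell-2}[i,\ell-1-i,\nu]+w\sum_{k\in\nu}k\,[\ell+k-1,\nu-k].
\end{equation}
\end{lemma}

\rem Equation~(\ref{rec1}) is in essence the Stirling recursion of~\cite{ps}. Up to normalization the lemma is the bicoloured version of Tutte's recursion for maps, given in~\cite[Theorem~2]{kz} in the form of Virasoro constraints. We include a proof in the language of permutations.

\medskip
\pf Let $\ell\geq 1$ and $n=\ell+m$. Take $g\in\Sn$ of type $(\ell,\nu)$ with the letter $n$ in the cycle of length $\ell$. In the second sum in~(\ref{defpi}) write $x=x'\cdot(i,n)$ and $y=y'\cdot(j,n)$ as in~(\ref{coset}). Then $x^{-1}y=g$ is equivalent to $x'^{-1}y'=(i,n)\cdot g\cdot(j,n)$, and the right hand side fixes $n$ exactly when $i=g(j)$. Therefore
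$$\Pi_g=\sum_{j=1}^n \varepsilon_j\,\Pi_{g_j}\qquad\mbox{with}\qquad g_j=(g(j),n)\cdot g\cdot(j,n)\in\Sym_{n-1}.$$
Here $\Pi_{g_j}$ is formed in $\Sym_{n-1}$, and the monomial $\varepsilon_j$ has a factor $u$ if $g(j)\neq n$ and a factor $v$ if $j\neq n$. With $p=g^{-1}(n)$ we can also write $g_j=g\cdot(j,p)\cdot(j,n)$.

If $\ell=1$ then $p=n$. So $g_j=g$ for all $j$, while $\varepsilon_n=1$ and $\varepsilon_j=w$ for $j<n$. This is~(\ref{rec1}).

Let $\ell\geq 2$. Then $g'=g\cdot(p,n)$ has type $(\ell-1,\nu)$ in $\Sym_{n-1}$, with $p$ in the cycle of length $\ell-1$. We have $g_n=g_p=g'$ with $\varepsilon_n=u$ and $\varepsilon_p=v$. For every other $j$ we have $g_j=g'\cdot(j,p)$ and $\varepsilon_j=w$. The $\ell-2$ such letters in the cycle of $p$ give the first sum in~(\ref{rec2}). Each further cycle, of length $k$ say, contains $k$ letters $j$, and these give the second sum. \dne

For instance,
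\begin{equation}\label{small}
[2]=u+v,\qquad [3]=u^2+v^2+3w+w^2,\qquad [1,1,1]=(1+w)(1+2w).
\end{equation}

\section{Merging and cutting cycles}

We compare cycle types by means of two operations. {\it Merging} replaces two cycles of lengths $a,b$ by cycles of lengths $a+b-1$ and $1$. It preserves the rank. {\it Cutting} replaces a cycle of length $a+b+1$ by cycles of lengths $a$, $b$ and $1$. It lowers the rank by two. For $a,b\geq 1$ define power series $M(a,b;\nu)$ and $C(a,b;\nu)$ by
\begin{align*}
\Delta\, M(a,b;\nu)&=[a+b-1,1,\nu]-[a,b,\nu],\\
\Delta\, C(a,b;\nu)&=[a,b,1,\nu]-[a+b+1,\nu].
\end{align*}
Both are symmetric in $a$ and $b$. The {\it size} and the {\it rank} of such a series are the number of letters and the rank of the first cycle type on the right hand side. From the definition and~(\ref{small}) we get
\begin{equation}\label{base}
M(1,b;\nu)=0\qquad\mbox{and}\qquad C(1,1;\emptyset)=1.
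\end{equation}

\begin{lemma}\label{lemsystem}
For $a\geq 2$ and $b\geq 1$ we have
\begin{align}
M(a,b;\nu)={}&(u+v)\,M(a-1,b;\nu)+w\sum_{i=1}^{a-2}M(a-1-i,b;\,i,\nu)\nonumber\\
&+w\sum_{k\in\nu}k\,M(a+k-1,b;\nu-k)\nonumber\\
&+w\sum_{i=a-1}^{a+b-3}C(i,a+b-2-i;\nu),\label{recM}\\[2mm]
C(a,b;\nu)={}&(u+v)\,C(a-1,b;\nu)+w\sum_{i=1}^{a-2}C(a-1-i,b;\,i,\nu)\nonumber\\
&+w\sum_{k\in\nu}k\,C(a+k-1,b;\nu-k)\nonumber\\
&+w\sum_{\substack{a-1\leq i\leq a+b-1\\ i\neq a}}M(i,a+b-i;\nu).\label{recC}
\end{align}
Furthermore, if $\ell\geq 2$ and the entries of $\nu$ have sum $m$ then
\begin{align}
C(1,1;\,\ell,\nu)={}&(u+v)\,C(1,1;\,\ell-1,\nu)+w\sum_{i=1}^{\ell-2}C(1,1;\,i,\ell-1-i,\nu)\nonumber\\
&+w\sum_{k\in\nu}k\,C(1,1;\,\ell+k-1,\nu-k)+3w\,C(\ell,1;\nu),\label{recCl}\\[2mm]
C(1,1;\,1,\nu)={}&\big(1+(m+3)w\big)\,C(1,1;\nu).\label{recC1}
\end{align}
\end{lemma}

\pf For~(\ref{recM}) apply~(\ref{rec2}) to the first entry of each of the two brackets:
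\begin{align*}
[a+b-1,1,\nu]={}&(u+v)[a+b-2,1,\nu]+w\sum_{i=1}^{a+b-3}[i,a+b-2-i,1,\nu]\\
&+w\,[a+b-1,\nu]+w\sum_{k\in\nu}k\,[a+b+k-2,1,\nu-k],\\
[a,b,\nu]={}&(u+v)[a-1,b,\nu]+w\sum_{i=1}^{a-2}[i,a-1-i,b,\nu]\\
&+bw\,[a+b-1,\nu]+w\sum_{k\in\nu}k\,[a+k-1,b,\nu-k].
\end{align*}
Subtract. The terms with the factor $u+v$, the terms with $i\leq a-2$ and the sums over $k$ give $\Delta$ times the first three expressions in~(\ref{recM}). What remains is
$$w\sum_{i=a-1}^{a+b-3}[i,a+b-2-i,1,\nu]-(b-1)\,w\,[a+b-1,\nu].$$
This sum has $b-1$ terms. Pairing each with one copy of $[a+b-1,\nu]$ gives $\Delta$ times the last expression in~(\ref{recM}).

For~(\ref{recC}) we have in the same way
\begin{align*}
[a,b,1,\nu]={}&(u+v)[a-1,b,1,\nu]+w\sum_{i=1}^{a-2}[i,a-1-i,b,1,\nu]\\
&+bw\,[a+b-1,1,\nu]+w\,[a,b,\nu]\\
&+w\sum_{k\in\nu}k\,[a+k-1,b,1,\nu-k],\\
[a+b+1,\nu]={}&(u+v)[a+b,\nu]+w\sum_{i=1}^{a+b-1}[i,a+b-i,\nu]\\
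&+w\sum_{k\in\nu}k\,[a+b+k,\nu-k].
\end{align*}
The same three groups of terms account for the first three expressions in~(\ref{recC}), and the rest of the difference is
$$bw\,[a+b-1,1,\nu]+w\,[a,b,\nu]-w\sum_{i=a-1}^{a+b-1}[i,a+b-i,\nu].$$
This sum has $b+1$ terms. The term $i=a$ cancels $w[a,b,\nu]$, and each of the other $b$ terms is paired with one copy of $[a+b-1,1,\nu]$. This proves~(\ref{recC}).

For~(\ref{recCl}) apply~(\ref{rec2}) to the entry $\ell$ in $[\ell,1,1,1,\nu]-[\ell,3,\nu]$. The terms in which $\ell$ is joined to one of the displayed entries $1,1,1$ or $3$ contribute
$$3w\,[\ell,1,1,\nu]-3w\,[\ell+2,\nu]=3w\,\Delta\, C(\ell,1;\nu).$$
All other terms keep these entries and pair off as stated. Finally, (\ref{recC1}) is immediate from~(\ref{rec1}). \dne

\begin{theorem}\label{thpos}
For all $a,b\geq 1$ and all $\nu$ the series $M(a,b;\nu)$ and $C(a,b;\nu)$ are polynomials with non-negative integer coefficients.
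\end{theorem}

\pf We treat both families together, by induction on the size. By the symmetry in $a$ and $b$, every series not listed in~(\ref{base}) is the left hand side of an equation in Lemma~\ref{lemsystem}. The right hand side is a combination of series $M$ and $C$ whose size is smaller by one, and the multipliers are polynomials with non-negative integer coefficients. \dne

\rem The first cases are $C(2,1;\emptyset)=u+v$, \,$M(2,2;\emptyset)=w$, \,$C(2,2;\emptyset)=(u+v)^2$ and $C(3,1;\emptyset)=u^2+v^2+3w+4w^2$. It matters that merging goes all the way down to a fixed point. Making two cycle lengths less equal is not enough, since $[4,2]-[3,3]=\Delta\,w\,(u^2+v^2+w-4w^2)$.

\medskip
To identify the extremal pairs we need to know that certain coefficients do not vanish.

\begin{lemma}\label{lemstrict}
Let $H=C(a,1;\nu)$ with $a\geq 1$, or let $H=M(a,b;\nu)$ with $a,b\geq 2$. Let $H$ have size $n$ and rank $s$.

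(i) If $|p-q|\leq 1$, \,$s\leq p+q\leq 2n-6$ and $p+q\equiv s\pmod 2$ then $H_{p,q}>0$.

(ii) We have $\sigma_{r,r}(\Delta H)>0$ if $s$ is even and $s/2\leq r\leq n-2$, and also if $s$ is odd and $s/2\leq r\leq n-3$.
\end{lemma}

\pf (i) First let $H=C(a,1;\nu)$ and use induction on $n$. By Lemma~\ref{lembasic}(ii) the terms of degree $s$ in $H$ are those of $[a,1,1,\nu]$, and all of these are positive. So let $p+q\geq s+2$. Then $p,q\geq 1$. Also $s+2\leq 2n-6$, which excludes $C(1,1;\emptyset)$ and $C(2,1;\emptyset)$. Thus $a\geq 3$ or $\nu$ has an entry $k$. Put
$$H'=\begin{cases}
C(a-2,1;\,1,\nu)&\mbox{if $a\geq 3$,}\\
C(k+1,1;\,\nu-k)&\mbox{if $a=2$,}\\
C(k,1;\,\nu-k)&\mbox{if $a=1$.}
\end{cases}$$
A positive multiple of $wH'$ occurs in the expansion of $H$, by~(\ref{recC}) in the first two cases and by~(\ref{recCl}) or~(\ref{recC1}) in the third. The other terms have non-negative coefficients by Theorem~\ref{thpos}, so $H_{p,q}\geq H'_{p-1,q-1}$. Now $H'$ has size $n-1$ and rank $s$ or $s-2$, and $s\leq p+q-2\leq 2(n-1)-6$. Hence $H'_{p-1,q-1}>0$ by induction.

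Next let $H=M(a,b;\nu)$ with $a,b\geq 2$. Here $s\geq 2$, so $p,q\geq 1$. The last expression in~(\ref{recM}) contains $wH'$ with $H'=C(a+b-3,1;\nu)$, which has size $n-1$ and rank $s-2$. By what was just shown, $H_{p,q}\geq H'_{p-1,q-1}>0$.

(ii) By~(\ref{four}) and Theorem~\ref{thpos} it suffices to find $p,q\in\{r-1,r\}$ with $H_{p,q}>0$. If $s$ is odd apply (i) with $(p,q)=(r,r-1)$. If $s$ is even apply (i) with $p=q=\min\{r,n-3\}$. This requires $s\leq 2n-6$, which holds because $0\leq s\leq n-3$ for $C(a,1;\nu)$ and $2\leq s\leq n-2$ for $M(a,b;\nu)$. \dne

\section{Intersections of balls in the transposition graph}

In this section $\gG=\Sn(T)$ with $n\geq 2$.

\subsection{The value of $N_s(\Sn(T),r)$}

Let $g$ have rank $s$. There are three {\it degenerate cases} in which $|B_r(e)\cap B_r(g)|$ plainly depends on $s$ only. If $2r<s$ it is $0$, and if $r\geq n-1$ it is $n!$. If $r=n-2$ and $s$ is odd it is $n!-2(n-1)!$. Indeed, the complements of the two balls are then the set of $n$-cycles and its translate by $g$, and these are disjoint by parity.

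\begin{theorem}\label{thcycle}
Let $1\leq s\leq n-1$, let $g\in\Sn$ have rank $s$ and let $h\in\Sn$ be an $(s+1)$-cycle. Then for all $p,q\geq 0$ we have
\begin{equation}\label{ineq}
|B_p(e)\cap B_q(g)|\leq |B_p(e)\cap B_q(h)|.
\end{equation}
In particular $N_s(\gG,r)=|B_r(e)\cap B_r(h)|$ for all $r\geq 0$. For $p=q=r$, outside the three degenerate cases, equality holds in~(\ref{ineq}) only if $g$ is an $(s+1)$-cycle.
\end{theorem}

\pf Start with the cycle type of $g$. As long as there are two cycles of lengths $a,b\geq 2$, merge them. Each step preserves the rank and lowers the number of non-trivial cycles, so the process ends at the type of $h$. Thus $\Pi_h-\Pi_g$ is a sum of terms $\Delta M(a,b;\nu)$ with $a,b\geq 2$, where each $M(a,b;\nu)$ has size $n$ and rank $s$. The sum is empty only if $g$ is an $(s+1)$-cycle. Now~(\ref{ineq}) follows from Lemma~\ref{lembasic}(iii), (\ref{four}) and Theorem~\ref{thpos}, and the statement on equality follows from Lemma~\ref{lemstrict}(ii). \dne

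It remains to evaluate the intersection for a cycle. For $0\leq k\leq s$ let $\beta_{s,k}(r)$ be the sum of the coefficients of $1,t,\dots,t^r$ in
$$f_{s,k}(t)=\prod_{j=-k}^{s-k}(1+jt),$$
and put
$$\gamma_s(r)=\frac{1}{(s+1)!}\sum_{k=0}^{s}(-1)^k\binom{s}{k}\beta_{s,k}(r)^2.$$
These numbers do not depend on $n$.

\begin{theorem}\label{thvalue}
For $1\leq s\leq n-1$ we have
\begin{equation}\label{value}
\sum_{r\geq 0}N_s(\gG,r)\,t^r=\Big(\sum_{r\geq 0}\gamma_s(r)\,t^r\Big)\prod_{j=s+1}^{n-1}(1+jt).
\end{equation}
\end{theorem}

\pf We first recall the classical character computation of $[s+1]$, compare~\cite{jackson}. By a theorem of Jucys~\cite{jucys} the central element $\sum_x t^{|x|}x$ of the group algebra of $\Sym_{s+1}$ acts in the irreducible representation with character $\chi^\lambda$ as the scalar $f_\lambda(t)=\prod(1+(j-i)t)$. The product runs over the cells $(i,j)$ of the diagram of $\lambda$. By~(\ref{defpi}), $\Pi_g$ is the coefficient of $g$ in the product of the two central elements with $t=u$ and $t=v$. Hence for $g\in\Sym_{s+1}$
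$$\Pi_g=\frac1{(s+1)!}\sum_\lambda\chi^\lambda(e)\chi^\lambda(g)f_\lambda(u)f_\lambda(v).$$
By the Murnaghan--Nakayama rule~\cite[Section~7.17]{stanley}, $\chi^\lambda$ vanishes on an $(s+1)$-cycle unless $\lambda$ is a hook $(s+1-k,1^k)$. For this hook the value is $(-1)^k$, the degree is $\binom sk$ and $f_\lambda=f_{s,k}$. It follows that $\sigma_{r,r}([s+1])=\gamma_s(r)$.

By Theorem~\ref{thcycle} we have $N_s(\gG,r)=\sigma_{r,r}([s+1,1^{n-s-1}])$, and (\ref{rec1}) gives
$$[s+1,1^{n-s-1}]=[s+1]\prod_{j=s+1}^{n-1}(1+jw).$$
Since $\sigma_{r,r}(wF)=\sigma_{r-1,r-1}(F)$ for every $F$, we obtain~(\ref{value}). \dne

For $s=1,2,3,4$ the series $\sum_r\gamma_s(r)t^r$ is, respectively,
\begin{equation}\label{gammas}
\frac{2t}{1-t},\qquad \frac{3t(1+t)}{1-t},\qquad \frac{12t^2(1+t)}{1-t},\qquad \frac{20t^2(1+t)(1+2t)}{1-t}.
\end{equation}
Taking $r=2$ in~(\ref{value}) we recover the values $n(n-1)$, $\frac32(n+1)(n-2)$, $12$ and $20$ for $N_1(\gG,2),\dots,N_4(\gG,2)$ that were found in~\cite{kls,ls}.

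\subsection{The values of $N_{\geq\delta}(\Sn(T),r)$ and $N(\Sn(T),r)$}

The numbers $N_s(\gG,r)$ are not monotone in $s$. They are monotone along each parity class, and each even distance does at least as well as the odd distance before it.

\begin{lemma}\label{lemmono}
For all $r\geq 0$ we have

(i) $N_{s+2}(\gG,r)\leq N_s(\gG,r)$ if $1\leq s\leq n-3$, and

(ii) $N_{s-1}(\gG,r)\leq N_s(\gG,r)$ if $s$ is even and $2\leq s\leq n-1$.

\noindent Both inequalities are strict when $s$ is even and $s/2\leq r\leq n-2$.
\end{lemma}

\pf Put $P_s=[s+1,1^{n-s-1}]$, so that $N_s(\gG,r)=\sigma_{r,r}(P_s)$ by Theorem~\ref{thcycle}.

(i) We have $P_s-P_{s+2}=\Delta H$ with $H=C(s+1,1;1^{n-s-3})$, of size $n$ and rank $s$. Apply~(\ref{four}), Theorem~\ref{thpos} and Lemma~\ref{lemstrict}(ii).

(ii) Let $\nu=1^{n-s-1}$. We expand the polynomial $[s+1,1,\nu]$, which belongs to $\Sym_{n+1}$, once by~(\ref{rec1}) and once by~(\ref{rec2}) with $\ell=s+1$. This gives
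$$(1+nw)P_s=(u+v)P_{s-1}+w\sum_{i=1}^{s-1}[i,s-i,1,\nu]+(n-s)\,wP_s.$$
Since $[i,s-i,1,\nu]=P_s+\Delta\,C(i,s-i;\nu)$ it follows that
\begin{equation}\label{oddeven}
(1+w)P_s-(u+v)P_{s-1}=w\,\Delta\sum_{i=1}^{s-1}C(i,s-i;\nu).
\end{equation}
As $s$ is even, all terms of $P_s/\Delta$ have even degree and all terms of $P_{s-1}/\Delta$ have odd degree. Writing $(1+u)(1+v)=(1+w)+(u+v)$ in~(\ref{defsigma}) we therefore get
$$N_s(\gG,r)=\Big(\frac{(1+w)P_s}{\Delta}\Big)_{r,r}\quad\mbox{and}\quad
N_{s-1}(\gG,r)=\Big(\frac{(u+v)P_{s-1}}{\Delta}\Big)_{r,r}.$$
By~(\ref{oddeven}) and Theorem~\ref{thpos},
$$N_s(\gG,r)-N_{s-1}(\gG,r)=\sum_{i=1}^{s-1}C(i,s-i;\nu)_{r-1,r-1}\geq 0.$$
The polynomial $C(s-1,1;\nu)$ has size $n$ and rank $s-2$. By Lemma~\ref{lemstrict}(i) its contribution is positive if $s-2\leq 2r-2\leq 2n-6$, that is, if $s/2\leq r\leq n-2$. \dne

We can now prove the main result.

\begin{theorem}\label{thcode}
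Let $\gG=\Sn(T)$, let $1\leq\delta\leq n-1$ and $r\geq 0$, and put $s=\min\{2\lceil\delta/2\rceil,\,n-1\}$. Then
$$N_{\geq\delta}(\gG,r)=N_s(\gG,r),$$
and this number is given by~(\ref{value}). If $\delta/2\leq r\leq n-2$ then two vertices $x,y$ with $d(x,y)\geq\delta$ satisfy $|B_r(x)\cap B_r(y)|=N_{\geq\delta}(\gG,r)$ if and only if $x^{-1}y$ is an $(s+1)$-cycle.
\end{theorem}

\rem For the remaining radii every pair is extremal, since the intersection is empty when $r<\delta/2$ and is the whole group when $r\geq n-1$. As an example, for codes correcting one transposition error, that is for $\delta=3$, we get for all $n\geq 5$
$$\sum_{r\geq 0}N_{\geq 3}(\gG,r)\,t^r=\frac{20t^2(1+t)(1+2t)}{1-t}\prod_{j=5}^{n-1}(1+jt).$$

\pf If $\delta=n-1$ then $s=n-1$ and $x^{-1}y$ is necessarily an $n$-cycle, so there is nothing to prove. Otherwise $s$ is the even member of $\{\delta,\delta+1\}$. Let $\delta\leq s'\leq n-1$ with $s'\neq s$. If $s'$ is even then $s'\geq s+2$, and Lemma~\ref{lemmono} gives
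$$N_{s'}(\gG,r)\leq N_{s+2}(\gG,r)\leq N_s(\gG,r).$$
If $s'$ is odd then $s'\geq s-1$, and the lemma gives
$$N_{s'}(\gG,r)\leq N_{s-1}(\gG,r)\leq N_s(\gG,r).$$
This proves the first assertion. If $\delta/2\leq r\leq n-2$ then also $s/2\leq r$, so the last inequality is strict in both cases. An extremal pair therefore has distance $s$. As $s$ is even, none of the degenerate cases occurs, and Theorem~\ref{thcycle} completes the proof. \dne

\begin{theorem}\label{thall}
Let $\gG=\Sn(T)$. For all $n\geq 3$ and all $r\geq 1$ we have
$$N(\gG,r)=\sum_{i=0}^{r-1}c(n,n-i)+c_{3^1}(n,n-r)+c_{3^1}(n,n-r-1),$$
where $c(n,m)=c_{3^1}(n,m)=0$ for $m\leq 0$. Equivalently,
\begin{equation}\label{gfN}
\sum_{r\geq 0}N(\gG,r)\,t^r=\frac{3t(1+t)}{1-t}\prod_{j=3}^{n-1}(1+jt).
\end{equation}
For $1\leq r\leq n-2$ the maximum is attained by $x\neq y$ if and only if $x^{-1}y$ is a $3$-cycle.
\end{theorem}

\pf Theorem~\ref{thcode} with $\delta=1$ gives $N(\gG,r)=N_2(\gG,r)$ and the last assertion. From $[3]$ in~(\ref{small}) we read off $\gamma_2(0)=0$, $\gamma_2(1)=3$ and $\gamma_2(r)=6$ for $r\geq 2$. So~(\ref{gfN}) is the case $s=2$ of~(\ref{value}).

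Put $R(t)=\prod_{j=3}^{n-1}(1+jt)$. Erasing a letter greater than $3$ has no effect on whether $1,2,3$ lie in the same cycle. Hence~(\ref{coset}) gives $\sum_ic_{3^1}(n,n-i)t^i=2t^2R(t)$. By~(\ref{poin}) the right hand side of the first formula therefore has the generating function
$$\Big(\frac{t(1+t)(1+2t)}{1-t}+2t^2+2t\Big)R(t)=\frac{3t(1+t)}{1-t}\,R(t),$$
which agrees with~(\ref{gfN}). \dne

\section{A reconstruction algorithm}

The problem as posed in~\cite{ls} also asks for an efficient way of finding the unknown vertex. Write $N(n,r)$ for $N(\Sn(T),r)$, so that $N(n,0)=0$. By~(\ref{gfN}) we have
\begin{equation}\label{stirling}
N(n,r)=N(n-1,r)+(n-1)\,N(n-1,r-1)
\end{equation}
for all $n\geq 4$ and $r\geq 1$. Because this holds without any condition relating $n$ to $r$, we can remove one letter at a time. In the following theorem an operation on a letter or on a counter is taken as one step.

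\begin{theorem}\label{thalg}
Let $n\geq 3$ and let $A\subseteq\Sn$ have $N(n,r)+1$ elements. In $O(n^2|A|)$ steps one can find the unique $x$ with $A\subseteq B_r(x)$, or establish that there is none.
\end{theorem}

\pf If $r=0$ return the only element of $A$, and if $n=3$ test all six permutations. Otherwise form the sets
$$A_j=\{\,z\cdot(j,n)\,:\,z\in A,\ z(j)=n\,\}\subseteq\Sym_{n-1}\qquad(1\leq j\leq n),$$
whose sizes add up to $|A|$, and proceed as follows.
\begin{enumerate}
\item[(a)] If some $A_j$ has more than $N(n-1,r)$ elements, run the algorithm with radius $r$ on $N(n-1,r)+1$ elements of one such set.
\item[(b)] If not, take the two largest sets $A_j$. For each of them which has more than $N(n-1,r-1)$ elements, run the algorithm with radius $r-1$ on $N(n-1,r-1)+1$ of its elements.
\item[(c)] Whenever the call for $A_j$ returns a permutation $y$, test the $n$ candidates $(i,n)\cdot y\cdot(j,n)$ with $1\leq i\leq n$. Return a candidate whose ball of radius $r$ contains $A$. If none is found, report failure.
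\end{enumerate}
Any permutation returned has been checked, so we need only show that $x$ is found when $A\subseteq B_r(x)$. We use induction on $n$. Put $x_j=(x(j),n)\cdot x\cdot(j,n)\in\Sym_{n-1}$. For $z'=z\cdot(j,n)\in A_j$ we have $xz^{-1}=(x(j),n)\cdot x_jz'^{-1}$, where $x_jz'^{-1}$ fixes $n$. Hence $d(z',x_j)=d(z,x)$ if $x(j)=n$, and $d(z',x_j)=d(z,x)-1$ otherwise. So $A_j\subseteq B_r(x_j)$ for all $j$, and $A_j\subseteq B_{r-1}(x_j)$ for all $j\neq x^{-1}(n)$.

In case (a) the call therefore returns $x_j$. In case (b) it follows from~(\ref{stirling}) that the largest size of a set $A_j$ with $j\neq x^{-1}(n)$ exceeds $N(n-1,r-1)$. One of the two sets chosen has this size and has $j\neq x^{-1}(n)$, and the call for it returns $x_j$. In both cases $x=(x(j),n)\cdot x_j\cdot(j,n)$ is among the candidates in (c).

For $z\in A$ the distances from $z$ to the candidates are the ranks $|(i,n)\cdot h|$ with $h=y\cdot(j,n)\cdot z^{-1}$. All $n$ of them can be read off from the cycle decomposition of $h$ in $O(n)$ steps. So each call spends $O(n)$ steps per element of its input, apart from its recursive calls. The inputs at any one depth of the recursion have at most $|A|$ elements in total, and the depth is less than $n$. The thresholds are tabulated beforehand by~(\ref{stirling}) in $O(n^2)$ steps, since $|A|\leq n!$ forces $r\leq n-2$. \dne

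\end{document}
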